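# Exact multicommodity flows on measurable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved a multicommodity flow theorem for finite symmetric measures on a standard Borel space. It allows an arbitrarily small overload, and its criterion involves abstract "metrical" linear functionals. We remove the overload and the symmetry assumption, and we replace the functionals by metrics on finite partitions. We deduce Lovász's conjecture that metrical functionals are locally represented by pseudometrics. For σ-finite measures we prove a min–max theorem and show that overload becomes unavoidable. Finally, we show that the cut condition alone yields a flow whose congestion on each edge is bounded in terms of a relative entropy. For graphons this bound has the optimal order.

## 1. Introduction

### Definitions

Throughout, $J$ is a standard Borel space, sets and functions are Borel, and measures are nonnegative unless called signed. We write $\mu(f)=\int f\,d\mu$ and $\|\mu\|$ for the total variation norm. Superscripts denote marginals, and $*$ interchanges the two coordinates of $J^2$. Logarithms are natural.

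A *quasimetric* is a function $d:J^2\to[0,\infty)$ with $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$. A *pseudometric* is a symmetric quasimetric. We call $d$ a *step* quasimetric if, for some finite partition of $J$, it is constant on every product of two classes.

A *multicommodity flow* for a demand measure $\sigma$ on $J^2$ is a measurable family of finite measures $\varphi_{st}$ on $J^2$ with
$$\varphi_{st}^1-\varphi_{st}^2=\delta_s-\delta_t .$$
Its *load* is $\int\varphi_{st}\,d\sigma(s,t)$. Given a capacity measure $\psi$, the flow is *feasible* if its load is at most $\psi$. It has *overload at most* $\varepsilon$ if its load is at most $\psi+\beta$ for a measure $\beta$ with $\|\beta\|\le\varepsilon$.

Let $\tau$ be a finite measure on the space $\bigsqcup_{k\ge0}J^{k+1}$ of walks $(x_0,\dots,x_k)$. Define its endpoint measure and its edge measure by
$$Z\tau(f)=\int f(x_0,x_k)\,d\tau,\qquad E\tau(f)=\int\sum_{i=1}^k f(x_{i-1},x_i)\,d\tau .$$
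We call $\tau$ a *routing of $\sigma$ in $\psi$* if $Z\tau=\sigma$ and $E\tau\le\psi$.

A bounded linear functional $\mathcal D$ on the finite signed measures on $J^2$ is *quasimetrical* if it is nonnegative on nonnegative measures, vanishes on measures concentrated on the diagonal $\Delta$, and satisfies
$$\mathcal D(\kappa^{13})\le\mathcal D(\kappa^{12})+\mathcal D(\kappa^{23})$$
for every finite measure $\kappa$ on $J^3$. It is *metrical*, in the sense of [L], if also $\mathcal D(\mu^*)=\mathcal D(\mu)$ for all $\mu$.

### Previous results

For finite $J$, a feasible flow exists exactly when $\sigma(d)\le\psi(d)$ for all quasimetrics $d$ (Iri [I], Onaga–Kakusho [OK]; see also Shahrokhi–Matula [SM]). The best result I know for general $J$ is the following.

> **Theorem (Lovász [L, Theorem 5.2]).** Let $\sigma,\psi$ be finite and symmetric. Multicommodity flows with arbitrarily small overload exist if and only if $\mathcal D(\sigma)\le\mathcal D(\psi)$ for every metrical $\mathcal D$.

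Lovász left three questions open.

1. Is the overload needed? He thought it probably was.
2. Given a metrical $\mathcal D$ and a finite $\psi$, is there a pseudometric $g$ with $\mathcal D(\varphi)=\varphi(g)$ for all $\varphi\ll\psi$? This is Conjecture 1 of [L], where the cases of graphons and graphings are announced.
3. Can one $g$ always serve for all measures? He expected not.

Yu, Zhang and Zhou [YZZ] recently extended the single-commodity results of [L] to submodular flows. I know of no previous answer to these three questions.

For finite undirected networks, the weaker *cut condition*
$$\sigma(A\times A^c)\le\psi(A\times A^c)\qquad\text{for all }A\subseteq J \tag{1}$$
implies that $\sigma$ has a routing in $O(\log|J|)\,\psi$, and this order is optimal [LR, LLR, AR]. One may replace $|J|$ by the number of commodities, or by the vertex cover number of the demand graph [G]. All these parameters are typically infinite in the measurable setting.

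### New results

**Theorem 1 (exact flow theorem).** *For finite measures $\sigma,\psi$ on $J^2$, not necessarily symmetric, the following are equivalent.*

- (a) *$\sigma$ has a routing in $\psi$.*
- (b) *There is a feasible multicommodity flow.*
- (c) *$\sigma(d)\le\psi(d)$ for every step quasimetric $d$.*
- (d) *$\sigma(d)\le\psi(d)$ for every quasimetric $d$.*
- (e) *$\mathcal D(\sigma)\le\mathcal D(\psi)$ for every quasimetrical $\mathcal D$.*

*If $\sigma$ and $\psi$ are symmetric, then pseudometrics and metrical functionals suffice in* (c)–(e), *and one can require $\varphi_{ts}=\varphi_{st}^*$ in* (b).

**Theorem 2 (Lovász's conjecture).** *Let $\mathcal D$ be metrical and let $\psi$ be a σ-finite measure on $J^2$. There is a pseudometric $g\le\|\mathcal D\|$ with $\mathcal D(\varphi)=\varphi(g)$ for every finite signed $\varphi\ll\psi$. It can be chosen to be a $\psi$-almost everywhere limit of step pseudometrics. The same holds for quasimetrical functionals and quasimetrics.*

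*On the other hand, for $J=[0,1]$ there is a metrical functional that no single function represents on all measures.*

**Theorem 3 (infinite measures).** *Let $\sigma,\psi$ be σ-finite measures on $J^2$.*

(i) *Let $p:J^2\to[0,1]$ be a profit function and $c\ge0$ a bounded cost function on $J^2$. Then*
$$\sup_\tau\,\big[Z\tau(p)-E\tau(c)\big]=\min_d\,\big[\sigma((p-d)_+)+\psi((d-c)_+)\big].$$
*Here $\tau$ ranges over finite measures on walks with $E\tau$ finite, $Z\tau\le\sigma$ and $E\tau\le\psi$, and $d$ ranges over quasimetrics bounded by $1$. The supremum is attained if $\sigma$ and $\psi$ are finite.*

(ii) *If $\sigma$ is finite, flows with arbitrarily small overload exist if and only if $\sigma(d)\le\psi(d)$ for every bounded quasimetric $d$.*

(iii) *The overload in* (ii) *cannot be removed, even when $\sigma$ and $\psi$ are symmetric.*

For the last result, let $\psi$ be finite and symmetric. Put $\pi=\psi^1$ and disintegrate $\psi(dx,dy)=\pi(dx)P_x(dy)$. Thus $P$ is the random walk of the network. Let $P^k$ be its $k$-step kernel. The relative entropy $\mathrm{KL}(\nu\|\mu)$ of two probability measures is $\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$, and $\infty$ otherwise.

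**Theorem 4 (flows from the cut condition).** *Fix any integer $k\ge0$ and any probability measure $\mu$ on $J$. Put*
$$h(x)=\mathrm{KL}(P^k_x\|\mu),\qquad H(x,y)=\min\{h(x),h(y)\},$$
*and assume $\psi(H)<\infty$. Then every finite symmetric $\sigma$ satisfying* (1) *has a routing in*
$$(8k+5+4H)\cdot\psi .$$

If $\psi$ is a probability measure and $\mu=\pi$, then $\psi(H)\le\pi(h)=I(X_0;X_k)$, the mutual information across $k$ steps of the stationary walk. So mutual information takes over the role of $\log|J|$. For finite $J$, taking $k=0$ and $\mu$ uniform recovers the classical $O(\log|J|)$ bound.

**Corollary 5.** *Let $W:[0,1]^2\to[0,1]$ be a graphon, let $\psi=W\,dx\,dy$, and let $\deg x=\int W(x,y)\,dy$. Every finite symmetric $\sigma$ satisfying* (1) *has a routing in*
$$\Big(13+4\log\frac1{\max\{\deg x,\deg y\}}\Big)\cdot\psi .$$
*For graphons with all degrees at least $\alpha$, the resulting factor $O(1+\log(1/\alpha))$ is optimal up to a constant.*

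## 2. Proof of Theorem 1

The main implication is (c)⇒(a). We solve finite quotients of the problem and pass to a limit in the space of walks. Finite total capacity prevents mass from escaping to longer and longer walks.

**(c)⇒(a).** Identify $J$ with a Borel subset of the Cantor space $X=\{0,1\}^{\mathbb N}$, and regard $\sigma,\psi$ as measures on $X^2$. Let $q_n:X\to X$ replace all coordinates after the $n$th by $0$. Its image $V_n$ is finite, and $q_n\to\mathrm{id}$ uniformly. Hence the images $\sigma_n,\psi_n$ of $\sigma,\psi$ under $q_n\times q_n$ converge weakly to $\sigma,\psi$.

*Step 1: $\sigma_n$ has a routing $\tau_n$ in $\psi_n$.* This is the finite theorem, whose proof we recall. Let $C\subseteq\mathbb R^{V_n\times V_n}$ consist of the vectors $E\tau+\beta$, where $\beta\ge0$, $Z\tau=\sigma_n$, and $\tau$ is supported on walks in $V_n$ without repeated vertices. The set $C$ is nonempty, closed and convex.

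If $\psi_n\notin C$, there is a function $\ell$ on $V_n^2$ with
$$\psi_n(\ell)<\inf_{\gamma\in C}\gamma(\ell).$$
Since $\beta\ge 0$ is arbitrary, $\ell\ge0$. The infimum equals $\sigma_n(d_\ell)$, where $d_\ell\le\ell$ is the shortest-path quasimetric of $\ell$. So the step quasimetric $d_\ell(q_nx,q_ny)$ violates (c). Therefore $\psi_n\in C$.

*Step 2: passing to the limit.* The space $\bigsqcup_kX^{k+1}$ is Polish, and the walks with at most $L$ steps form a compact subset. We have $\|\tau_n\|=\|\sigma\|$ and
$$\tau_n\{\text{walks with more than $L$ steps}\}\le\frac{\|E\tau_n\|}{L}\le\frac{\|\psi\|}{L}.$$
By Prokhorov's theorem we may pass to a subsequence along which $\tau_n$ converges weakly to a measure $\tau$. The endpoint map is continuous, so $Z\tau=\sigma$.

Let $f\ge0$ be continuous on $X^2$. Then $\sum_if(x_{i-1},x_i)$ is a nonnegative continuous function of the walk, so
$$E\tau(f)\le\liminf_n E\tau_n(f)\le\lim_n\psi_n(f)=\psi(f).$$
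Thus $E\tau$ is finite and $E\tau\le\psi$.

Finally, a walk with a vertex outside $J$ has either its endpoint pair or one of its edges in $X^2\setminus J^2$. This set is null for both $Z\tau$ and $E\tau$. So $\tau$ is concentrated on walks in $J$.

**(a)⇒(b).** Disintegrate $\tau=\int\tau_{st}\,d\sigma(s,t)$ over the endpoint map, and put $\varphi_{st}=E\tau_{st}$. The load is $E\tau\le\psi$. For $\sigma$-almost all $(s,t)$, the measure $\varphi_{st}$ is finite and $\tau_{st}$ is a probability measure on walks from $s$ to $t$. Telescoping along walks then gives $\varphi_{st}^1-\varphi_{st}^2=\delta_s-\delta_t$. On the exceptional null set, use $\delta_{(s,t)}$ instead.

**(b)⇒(d).** For bounded $d$, integrating $d(s,\cdot)$ against the flow equation gives
$$d(s,t)=\int\big(d(s,y)-d(s,x)\big)\,d\varphi_{st}(x,y)\le\varphi_{st}(d). \tag{2}$$
Now integrate with respect to $\sigma$. For unbounded $d$, apply this to the quasimetrics $\min(d,N)$ and let $N\to\infty$.

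**(a)⇒(e).** This is the argument of [L, Lemma 5.1]. Let $\tau_k^{i,j}$ be the image of $\tau|_{J^{k+1}}$ under $(x_i,x_j)$. Then $\mathcal D(\tau_k^{0,0})=0$ and
$$\mathcal D(\tau_k^{0,i})\le\mathcal D(\tau_k^{0,i-1})+\mathcal D(\tau_k^{i-1,i})\qquad(1\le i\le k).$$
The series $Z\tau=\sum_k\tau_k^{0,k}$ and $E\tau=\sum_k\sum_{i=1}^k\tau_k^{i-1,i}$ converge in norm. Hence $\mathcal D(\sigma)\le\mathcal D(E\tau)\le\mathcal D(\psi)$.

Both (d) and (e) contain (c) as a special case, so the five conditions are equivalent.

Suppose now that $\sigma,\psi$ are symmetric. The inequality for a step quasimetric $d$ is equivalent to the inequality for the step pseudometric $d+d^*$. So the symmetric version of each of (c)–(e) implies (c). In (b), we may replace $\varphi_{st}$ by $(\varphi_{st}+\varphi_{ts}^*)/2$. ∎

## 3. Proof of Theorem 2

We use the following observation.

> (∗) The pointwise upper limit of a uniformly bounded sequence of quasimetrics is a quasimetric. The same holds for pseudometrics.

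Petrov and Zatitskiy [PZ] use a similar limiting device to correct almost-everywhere metrics with respect to a product measure. For an arbitrary measure on $J^2$, Theorem 1 will supply the approximating sequence.

Let $\mathcal D$ be quasimetrical. Replacing $\psi$ by an equivalent finite measure and then by $\psi+\psi^*$, we may assume that $\psi$ is finite and symmetric. By $L^1$–$L^\infty$ duality there is a function $f$ with $0\le f\le\|\mathcal D\|$ and
$$\mathcal D(w\psi)=\psi(wf)\qquad\text{for all }w\in L^1(\psi).$$

We claim that $f$ lies in the $L^1(\psi)$-closure of the convex cone of step quasimetrics. If not, the Hahn–Banach theorem gives $w\in L^\infty(\psi)$ such that
$$\psi(wd)\le0<\psi(wf)\qquad\text{for every step quasimetric }d.$$
The first inequality is condition (c) for the demand $w_+\psi$ and the capacity $w_-\psi$. By Theorem 1, $\mathcal D(w_+\psi)\le\mathcal D(w_-\psi)$. This says $\psi(wf)\le0$, a contradiction.

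So there are step quasimetrics $d_n\to f$ in $L^1(\psi)$. If $\mathcal D$ is metrical, then $f=f^*$ almost everywhere, and we replace $d_n$ by $(d_n+d_n^*)/2$. Truncate each $d_n$ at $\|\mathcal D\|$ and pass to a subsequence converging almost everywhere. By (∗), $g=\limsup_n d_n$ has all the required properties.

For the last assertion, let $J=[0,1]$. Write $\mu_{\rm ac}$ for the part of $\mu$ that is absolutely continuous with respect to planar Lebesgue measure, and set
$$\mathcal D(\mu)=\mu(J^2\setminus\Delta)+\mu_{\rm ac}(J^2).$$
This functional is bounded, linear, nonnegative and symmetric, and it vanishes on measures concentrated on $\Delta$. By linearity, it suffices to check the triangle inequality when $\kappa$ is concentrated on one of four sets.

- On $\{x=y\}$ we have $\kappa^{13}=\kappa^{23}$.
- On $\{y=z\}$ we have $\kappa^{13}=\kappa^{12}$.
- On $\{x=z\}$ we have $\mathcal D(\kappa^{13})=0$.
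- On triples of distinct points, $\mathcal D(\kappa^{13})\le2\|\kappa\|\le\mathcal D(\kappa^{12})+\mathcal D(\kappa^{23})$.

So $\mathcal D$ is metrical. Testing on point masses shows that a representing function would equal $1$ off $\Delta$. But $\mathcal D$ takes the value $2$ on Lebesgue measure. ∎

## 4. Proof of Theorem 3

### (i) The min–max formula

Let $V$ be the supremum, and put $\Phi(d)=\sigma((p-d)_+)+\psi((d-c)_+)$. The triangle inequality gives $Z\tau(d)\le E\tau(d)$, so
$$Z\tau(p)-E\tau(c)\le Z\tau(p-d)+E\tau(d-c)\le\Phi(d).$$
It remains to find $d$ with $\Phi(d)\le V$.

Choose a finite measure $m$ equivalent to $\sigma+\psi$. Let $Q\subseteq L^2(m)$ be the set of classes of quasimetrics bounded by $1$. It is bounded and convex, and it is norm closed by (∗). Hence it is weakly compact. The function $\Phi:Q\to[0,\infty]$ is convex, and it is norm lower semicontinuous by Fatou's lemma. So its sublevel sets are weakly compact, and it attains its minimum.

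*Finite measures.* Let $S$ be the cone of bounded quasimetrics, with the supremum norm. Let
$$U=\{(u,v)\in L^2(\sigma)\times L^2(\psi):0\le u,v\le1\},$$
which is convex and weakly compact. The function
$$\Lambda(u,v;d)=\sigma\big(u(p-d)\big)+\psi\big(v(d-c)\big)$$
is affine and continuous in $(u,v)$ and in $d$ separately. Sion's minimax theorem [S], which needs only one of the two convex sets to be compact, gives
$$\max_U\inf_S\Lambda=\inf_S\max_U\Lambda=\inf_S\Phi=\min_Q\Phi .$$
The last equality holds because truncating $d$ at $1$ does not increase $\Phi$.

Let $(u,v)$ attain the maximum. Since $S$ is a cone and $\inf_S\Lambda(u,v;\cdot)$ is finite, we have $\sigma(ud)\le\psi(vd)$ for all $d\in S$, and the infimum equals $\sigma(up)-\psi(vc)$. Theorem 1 gives a routing $\tau$ of $u\sigma$ in $v\psi$. Then
$$Z\tau(p)-E\tau(c)\ge\sigma(up)-\psi(vc)=\min_Q\Phi .$$
This proves the formula, and that the supremum is attained.

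*σ-finite measures.* Choose finite restrictions $\sigma_n\uparrow\sigma$ and $\psi_n\uparrow\psi$, with corresponding functions $\Phi_n\uparrow\Phi$. The sets $\{d\in Q:\Phi_n(d)\le V\}$ are decreasing and weakly compact, and they are nonempty by the finite case. Any $d$ in their intersection has $\Phi(d)\le V$.

### (ii) Small overload

If a flow has overload at most $\varepsilon$, then (2) gives $\sigma(d)\le\psi(d)+\varepsilon\sup d$. This proves necessity.

Conversely, apply (i) with $p=1$ and $c=0$. By hypothesis,
$$\Phi(d)=\|\sigma\|-\sigma(d)+\psi(d)\ge\|\sigma\|.$$
So for each $\varepsilon>0$ there is a $\tau$ as in (i) for which $\beta=\sigma-Z\tau$ has norm less than $\varepsilon$. Send the demand $\beta$ along one-step walks. This gives a routing of $\sigma$ in the finite measure $E\tau+\beta\le\psi+\beta$, and Theorem 1 turns it into a flow.

### (iii) An example where overload is necessary

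Let $\mathbb T=\mathbb R/8\mathbb Z$ with its arc-length metric. For $n\ge1$ put $a_n=3^{-n}$ and $b_n=2^{-n}$, and let
$$J=\{0,a_1,a_2,\dots\}\times\mathbb T.$$
Write $[a,a';b]$ for the law of the pair $\big((a,y),(a',y+b)\big)$, where $y$ is uniform in $\mathbb T$. Define
$$\sigma_0=[a_1,0;0]+[0,0;3],$$
$$\psi_0=\sum_{n\ge1}[a_n,a_{n+1};0]+\sum_{n\ge1}\big([0,0;b_n]+[0,a_n;b_n]+[a_n,0;b_n]\big).$$
Let $\sigma=\sigma_0+\sigma_0^*$ and $\psi=\psi_0+\psi_0^*$. The summands have disjoint supports, so $\psi$ is σ-finite. Call the edges of the first sum and their reverses *horizontal*. Call those of the second sum and their reverses *steep*.

*The overload can be arbitrarily small.* Split the demand $[0,0;3]$ into the pieces $2^{-n}[0,0;3]$, $n\ge1$, and fix $N$. For $n<N$, route the $n$th piece by repeating $2^n$ times the pattern
$$(0,y)\to(0,y+b_n)\to(a_n,y+2b_n)\to(0,y+3b_n).$$
This uses exactly the three steep terms of index $n$. Send the pieces with $n\ge N$ along one-step walks. Route $[a_1,0;0]$ along
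$$(a_1,y)\to\dots\to(a_N,y)\to(0,y+b_N)\to(0,y).$$
Adding the reverses of all these walks gives a flow for $\sigma$ with finite load and overload at most $2^{2-N}$.

*No flow is feasible.* Let $d$ be the maximum of the distances in the two coordinates. Since $a_n<b_n$,
$$\psi_0(d)=\sum_n(a_n-a_{n+1})+3\sum_nb_n=a_1+3=\sigma_0(d).$$
Suppose a feasible flow exists. By (2) and $\sigma(d)=\psi(d)$, we have $\varphi_{st}(d)=d(s,t)$ for $\sigma$-almost all $(s,t)$. Also, almost every $\varphi_{st}$ is concentrated on horizontal and steep edges. Choose $s=(a_1,y)$ and $t=(0,y)$ with both properties.

Let $f$ be the first coordinate on $J$. Then
$$\int\big(f(u)-f(v)\big)\,d\varphi_{st}(u,v)=a_1=\varphi_{st}(d).$$
We always have $f(u)-f(v)\le d(u,v)$, and the inequality is strict on steep edges. So $\varphi_{st}$ is concentrated on horizontal edges. No horizontal edge leaves $A=\{f>0\}$. But $s\in A$ and $t\notin A$, so the flow equation forces $\varphi_{st}(A\times A^c)\ge1$, a contradiction. ∎

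## 5. Proof of Theorem 4 and Corollary 5

By Theorem 1 we only have to test step pseudometrics. We compare each of them with an $L^1$ pseudometric, ignoring scales below a radius $r(x)$ that depends on the point. The idea of telescoping logarithms of volume ratios comes from [FRT] and [KLMN]. Point-dependent distortion bounds for finite metrics appear in [EFN].

**Lemma 6.** *Let $d$ be a step pseudometric with closed balls $B(x,R)$. Let $\nu$ be a probability measure giving positive mass to every class of its partition, and let $r:J\to[0,\infty)$ be bounded. Put $\ell(x)=-\log\nu(B(x,r(x)))$. Then there is a function $F:J\times[0,\infty)\times J\to[0,\infty)$ such that*
$$\rho(x,y)=\int_0^\infty\!\!\int_J|F(x,R,z)-F(y,R,z)|\,d\nu(z)\,dR$$
*satisfies, for all $x$ and $y$,*
$$d(x,y)-r(x)-r(y)\le\rho(x,y)\le r(x)+r(y)+2\big(1+\min\{\ell(x),\ell(y)\}\big)\,d(x,y).$$

*Proof.* Define
$$F(x,R,z)=\mathbf 1_{\{R\ge r(x)\}}\,\frac{\mathbf 1_{B(x,R)}(z)}{\nu(B(x,R))}.$$
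Fix $x,y$. Put $\delta=d(x,y)$ and $a=\max\{r(x),r(y)\}$, and let
$$m(R)=\max\{\nu(B(x,R)),\nu(B(y,R))\},\qquad \theta(R)=1-\frac{\nu(B(x,R)\cap B(y,R))}{m(R)}.$$
The inner integral defining $\rho$ is $0$ when $R$ is below both radii, $1$ when $R$ is between them, and $2\theta(R)$ when $R\ge a$. Thus
$$\rho(x,y)=|r(x)-r(y)|+2\int_a^\infty\theta(R)\,dR. \tag{3}$$

For $R<\delta/2$ the two balls are disjoint, so $\theta(R)=1$. Hence
$$\rho(x,y)\ge|r(x)-r(y)|+\delta-2a=\delta-r(x)-r(y).$$

For the upper bound let $G=-\log m$. This function is finite, nonnegative and nonincreasing, and it vanishes for large $R$. For $R\ge\delta$, the intersection of the two balls contains both $B(x,R-\delta)$ and $B(y,R-\delta)$. So
$$\theta(R)\le1-\frac{m(R-\delta)}{m(R)}\le G(R-\delta)-G(R).$$
Using $\theta\le1$ on $[a,a+\delta]$, we obtain
$$\int_a^\infty\theta\le\delta+\int_{a+\delta}^\infty\big(G(R-\delta)-G(R)\big)\,dR=\delta+\int_a^{a+\delta}G\le\delta\,(1+G(a)).$$
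Finally, $G(a)\le\min\{\ell(x),\ell(y)\}$. Substituting in (3) completes the proof. ∎

### Proof of Theorem 4

Demand on the diagonal can be routed by walks with no steps, so assume $\sigma(\Delta)=0$.

*Step 1: two consequences of the cut condition.* First,
$$\sigma^1\le\pi. \tag{4}$$
Indeed, if $A_1,\dots,A_n$ partition a set $A$, then (1) gives
$$\sum_i\sigma(A_i\times A_i^c)\le\sum_i\pi(A_i)=\pi(A).$$
Along a refining sequence of partitions that separates the points of $A$, the sets $\bigcup_i(A_i\times A_i^c)$ increase to $(A\times J)\setminus\Delta$. This proves (4).

Second, for every function $f\ge0$ on $J$,
$$|f(x)-f(y)|=\int_0^\infty\big|\mathbf 1_{\{f>t\}}(x)-\mathbf 1_{\{f>t\}}(y)\big|\,dt.$$
So (1) and Tonelli's theorem show that every $\rho$ of the form in Lemma 6 satisfies
$$\sigma(\rho)\le\psi(\rho). \tag{5}$$

*Step 2: choosing the radii.* Let $d$ be a step pseudometric, and put
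$$r(x)=2\int d(x,y)\,P_x^k(dy).$$
Start the walk from the stationary measure $\pi$. Each consecutive pair of positions is then distributed according to $\psi$, so the triangle inequality gives
$$\pi(r)\le2k\,\psi(d). \tag{6}$$

Fix $x$. Write $p=P^k_x(B(x,r(x)))$ and $q=\mu(B(x,r(x)))$. Markov's inequality gives $p\ge1/2$ (if $r(x)=0$, then $p=1$). Passing to a two-set partition cannot increase relative entropy, so
$$h(x)\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ge\frac12\log\frac1q-\log2 .$$

Let $\nu=\frac9{10}\mu+\frac1{10}\mu_0$, where $\mu_0$ is a probability measure giving positive mass to each class of the partition of $d$. In the notation of Lemma 6,
$$\ell(x)\le2h(x)+\log\frac{40}9\le2h(x)+\frac32 .$$
The lemma therefore provides $\rho$ with
$$d(x,y)-r(x)-r(y)\le\rho(x,y)\le r(x)+r(y)+\big(5+4H(x,y)\big)\,d(x,y). \tag{7}$$

*Step 3: conclusion.* Combining (4)–(7),
$$\begin{aligned}
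\sigma(d)&\le\sigma(\rho)+2\sigma^1(r)\le\psi(\rho)+2\pi(r)\\
&\le4\pi(r)+\psi\big((5+4H)d\big)\le\psi\big((8k+5+4H)d\big).
\end{aligned}$$
The measure $(8k+5+4H)\psi$ is finite and symmetric, so Theorem 1 gives the routing. ∎

### Proof of Corollary 5

Take $k=1$ and let $\mu$ be Lebesgue measure. When $\deg x>0$, the density of $P_x$ is $W(x,\cdot)/\deg x\le1/\deg x$. Hence $h(x)\le\log(1/\deg x)$, and
$$\psi(H)\le\int\deg x\,\log\frac1{\deg x}\,dx\le\frac1e .$$
So Theorem 4 applies.

For optimality we adapt the expander example of [LR]. There is a constant $c>0$ such that, for every large even $n$, some 3-regular graph on $n$ vertices has at least $c|A||A^c|/n$ edges across each cut $(A,A^c)$. Let $W$ be its adjacency graphon on $n$ equal intervals. All its degrees are $3/n$. Let $\sigma$ have density $c/n$ on the off-diagonal blocks and $0$ elsewhere.

For a set $A\subseteq[0,1]$, both sides of (1) are affine in each of the $n$ proportions in which $A$ meets the intervals. So it suffices to check (1) for unions of intervals, where it holds by the choice of the graph.

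Let $d$ be the graph distance between intervals. Then $\psi(d)=3/n$. The average distance in a connected 3-regular graph is $\Omega(\log n)$, so $\sigma(d)=\Omega((\log n)/n)$. By Theorem 1, a routing in $C\psi$ requires $C=\Omega(\log n)$. ∎

**Remark.** The hypothesis $\psi(H)<\infty$ cannot simply be dropped in exchange for some other finite congestion. Consider the graphing on $(\mathbb R/\mathbb Z)^2$, with Haar measure $\lambda$, generated by $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,x+y)$. Its edge measure satisfies $\psi(A\times A^c)\ge c\,\lambda(A)\lambda(A^c)$ for an absolute constant $c>0$ [GG]. So $\sigma=c\,\lambda\times\lambda$ satisfies (1). But the components of this graphing are countable, so $\sigma$ has no routing in $w\psi$ for any function $w\ge0$.
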